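\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Smooth reflexive polytopes with many symmetric lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth reflexive polytope $P$ without edges of lattice length one contains exponentially many lattice points whose negatives also lie in $P$. For this class of polytopes, this answers a question of Payne and McDuff that is a first step towards Ewald's conjecture. For an arbitrary smooth reflexive polytope the same conclusion holds for $3P$. Hence smooth Fano polytopes have lattice width at most $6$ in every dimension.
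\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $P\subset\RR^n$ be an $n$-dimensional polytope with vertices in $\ZZ^n$. It is \emph{smooth} if at each vertex the primitive edge directions are a basis of $\ZZ^n$. It is \emph{reflexive} if each facet $F$ is defined by an inequality $\langle u_F,x\rangle\ge-1$ with $u_F\in\ZZ^n$. Smooth reflexive polytopes are the anticanonical polytopes of toric Fano manifolds, and the convex hulls of their facet normals $u_F$ are the \emph{smooth Fano polytopes}. The toric dictionary can be found in \cite{CLS}.

How much does smoothness say about the lattice points of $P$? Several conjectures on this are collected by Bruns \cite{bruns}. Castillo, Liu, Nill and Paffenholz \cite{CLNP} refuted one of the expected properties: the Ehrhart polynomial of a smooth polytope can have negative coefficients, and from dimension $9$ on this happens even for smooth reflexive polytopes. So in high dimension one cannot count lattice points by adding up positive terms, and it is unclear which lattice points a smooth reflexive polytope is forced to have. The classical test case is the set
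\[
\calE(P)\ :=\ P\cap(-P)\cap\ZZ^n
\]
of \emph{symmetric lattice points}. In 1988 Ewald \cite{Ewald} conjectured that $\calE(P)$ contains a lattice basis whenever $P$ is smooth and reflexive. Equivalently, every smooth Fano polytope should fit into the cube $[-1,1]^n$ after a unimodular transformation.

\O bro verified this for $n\le7$ \cite{OebroThesis}, and his special facet embedding \cite{Oebro} bounds the coordinates of a smooth Fano polytope by a polynomial in $n$. Crespo, Pelayo and Santos \cite{CPS} proved the conjecture for polytopes that contain the unit parallelepiped at each vertex. Tu \cite{Tu24} proved it when the facet normals form a unimodular configuration; see also \cite{Tu26}. In \cite{CPS} it is also observed that the minimum of $|\calE(P)|$, which is $3,7,13,27,59,117,243$ for $n=1,\ldots,7$, appears to grow exponentially. On the other hand, Payne \cite{Payne} and McDuff \cite{McDuff} pointed out that even the following is not known.

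\begin{question}\label{ques:one}
Does every smooth reflexive polytope have a nonzero symmetric lattice point?
\end{question}

Our main result is a lower bound for the number of symmetric lattice points in all dilates of $P$. We call an edge of lattice length one a \emph{unit edge}.

\begin{theorem}\label{main}
Let $P$ be an $n$-dimensional smooth reflexive polytope, and let $t$ be a positive integer.
\begin{enumerate}[(1)]
\item If $P$ has no unit edge, then $|\calE(tP)|\ge\left(\frac{t+1}{1.95}\right)^n$. In particular $|\calE(P)|>1.02^n$, so the answer to Question~\ref{ques:one} is yes for $P$.
\item In all cases, $|\calE(tP)|\ge\left(\frac{t+1}{3.9}\right)^n$. In particular $|\calE(3P)|>1.02^n$.
\end{enumerate}
\end{theorem}

The hypothesis in (1) says that the toric Fano manifold has pseudo-index at least two. It puts no restriction on the subdeterminants of the facet normals. Part (2) yields bounds that do not depend on the dimension.

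\begin{corollary}\label{cor:width}
Every smooth Fano polytope has lattice width at most $6$. For every $n$-dimensional smooth reflexive polytope $P$, the set $\calE(15P)$ contains at least $n/2$ linearly independent vectors.
\end{corollary}

Both statements are proved in Section~\ref{sec:flow}. We write the facet normals in the basis given by a random vertex of $P$. An identity obtained by summing along the edges of $P$ shows that the resulting matrix is small on average. Its lattice points are then produced by the geometry of numbers, in the manner of Bombieri and Vaaler \cite{BV}.

Section~\ref{sec:mahler} treats a second class, in which unit edges are allowed. Let $f_0(P)$ be the number of vertices of $P$. The next statement, and no other result of this paper apart from the corresponding case of Corollary~\ref{cor:toric}, uses the symmetric Mahler inequality, whose proof appears in the recent preprint \cite{Mahler}.

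\begin{proposition}\label{main-prop}
Every $n$-dimensional smooth reflexive polytope satisfies $|\calE(P)|\ge2^n/f_0(P)$. In particular, $\calE(P)\ne\{0\}$ if $P$ has at most $3n/2$ facets.
\end{proposition}

A point $x\in\ZZ^n$ is a character of the torus, and its order along the divisor of $F$ is $\langle u_F,x\rangle$. So our results read as follows for varieties.

\begin{corollary}\label{cor:toric}
On every toric Fano manifold $X$ there is a nonconstant character whose zeros and poles have order at most $3$. If $X$ has pseudo-index at least $2$, or Picard number at most $\frac12\dim X$, then two distinct reduced torus-invariant divisors on $X$ are linearly equivalent.
\end{corollary}

We have not proved Ewald's conjecture, and we have not answered Question~\ref{ques:one} in full. What remains of the question is the following case, which Example~\ref{ex:hexagon} shows to be out of reach of both of our estimates.

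\begin{question}
Let $P$ be an $n$-dimensional smooth reflexive polytope that has a unit edge and at least $2^n$ vertices. Is $\calE(P)\neq\{0\}$?
\end{question}

\section{Summing along the edges}
\label{sec:flow}

In this section we prove Theorem~\ref{main} and Corollary~\ref{cor:width}.

\subsection{Preliminaries}

Throughout, $P\subset\RR^n$ is smooth and reflexive with $n+r$ facets, $\log$ is the natural logarithm, and $|c|$ is the Euclidean norm of a vector $c$. We put
\[
K\ :=\ P\cap(-P)\ =\ \{x\in\RR^n : |\langle u_F,x\rangle|\le1\text{ for all facets }F\}.
\]
The \emph{level} of a point $x$ above the facet $F$ is $s_F(x):=\langle u_F,x\rangle+1$.

Let $v$ be a vertex. Denote the primitive edge directions at $v$ by $e_1,\ldots,e_n$, and the lattice lengths of these edges by $\ell_1,\ldots,\ell_n$. The $e_i$ form the basis dual to the normals of the $n$ facets through $v$. Since all these normals take the value $-1$ on $v$, we have $v=-(e_1+\cdots+e_n)$; this standard relation is also the starting point of \cite{GHS}. For a facet $F$ not containing $v$ we define the \emph{row}
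\[
c(F,v)\ :=\ \bigl(\langle u_F,e_1\rangle,\ldots,\langle u_F,e_n\rangle\bigr)\ \in\ \ZZ^n\setminus\{0\}.
\]
If $c=c(F,v)$ and $s=s_F(v)$, then the other end of the $i$-th edge has level $s+\ell_ic_i$, and
\begin{equation}\label{eq:rowsum}
c_1+\cdots+c_n\ =\ 1-s .
\end{equation}

\begin{lemma}\label{lem:entries}
Let $k\in\{1,2\}$, and suppose that all edges of $P$ have lattice length at least $k$. Let $v\notin F$ and $s=s_F(v)$. Then $s\ge k$, and each entry of $c(F,v)$ is at least $-m$, where
\begin{equation}\label{eq:m}
m\ :=\ \max\{1,\lfloor(s-1)/k\rfloor\}.
\end{equation}
\end{lemma}

\begin{proof}
The row $c$ is nonzero, and by \eqref{eq:rowsum} its entries have nonpositive sum. So it has a negative entry. For each negative entry $c_i$ we have $k|c_i|\le\ell_i|c_i|\le s$, which gives $s\ge k$. If $\ell_i|c_i|=s$, then the $i$-th edge ends on $F$, and smoothness at that end gives $c_i=-1$. Otherwise $k|c_i|\le s-1$.
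\end{proof}

We need two classical theorems. Vaaler \cite{Vaaler} proved that every $n$-dimensional linear section of a cube $[-1,1]^N$ has volume at least $2^n$. Van der Corput \cite{vdC} proved that an origin-symmetric convex body in $\RR^n$ of volume greater than $j\,2^n$, with $j\in\ZZ_{\ge0}$, has at least $2j+1$ lattice points in its interior.

\begin{lemma}\label{lem:volume}
For every vertex $v$ of $P$,
\[
\vol(K)\ \ge\ 2^n\prod_{F\not\ni v}\bigl(1+|c(F,v)|^2\bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Use $e_1,\ldots,e_n$ as coordinate basis, and let $A$ be the $r\times n$ matrix with rows $c(F,v)$. The map $x\mapsto(x,Ax)$ sends $K$ onto an $n$-dimensional linear section of $[-1,1]^{n+r}$. It multiplies volumes by the square root of $\det(I_n+A^TA)=\det(I_r+AA^T)$. By Hadamard's inequality, this determinant is at most the product of the diagonal entries $1+|c(F,v)|^2$. Now apply Vaaler's theorem.
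\end{proof}

\begin{lemma}\label{lem:count}
For every positive integer $t$ we have $|\calE(tP)|\ge\left(\frac{t+1}{2}\right)^n\vol(K)$.
\end{lemma}

\begin{proof}
Call the right hand side $V$. The body $(t+1)K$ has volume $2^nV$, so its interior contains at least $2\lceil V\rceil-1\ge V$ lattice points. For such a point $x$, all the numbers $|\langle u_F,x\rangle|$ are integers smaller than $t+1$. Hence $x\in tK$.
\end{proof}

\subsection{An identity for each facet}

A single row can be very long. The next lemma will show that, for a fixed facet, this happens at few vertices. For a vertex $w$ of a facet $F$, let $\ell_F(w)$ be the lattice length of the unique edge at $w$ that is not contained in $F$.

\begin{lemma}\label{lem:flow}
Let $F$ be a facet and let $h\colon\ZZ_{>0}\to\RR$ be any function. For a vertex $v\notin F$ with $s=s_F(v)$ and $c=c(F,v)$, put
\[
T(F,v)\ :=\ (s-1)\,h(s)\;+\sum_{i:\,c_i>0}c_i\bigl(h(s)-h(s+\ell_ic_i)\bigr).
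\]
Then
\[
\sum_{v\notin F}T(F,v)\ =\ \sum_{w\in F}h(\ell_F(w)),
\]
where both sums run over vertices of $P$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:rowsum} for $s-1$ gives
\[
T(F,v)\ =\ \sum_{i:\,c_i<0}|c_i|\,h(s)\;-\sum_{i:\,c_i>0}c_i\,h(s+\ell_ic_i).
\]
Consider an edge of $P$ along which $s_F$ increases by $a>0$ in each lattice step, and let $s'$ be the level of its upper end. It contributes $a\,h(s')$ to the term of its upper end. If its lower end is not on $F$, it also contributes $-a\,h(s')$ to the term of that end, and the two contributions cancel. The remaining edges are those that leave $F$, one for each vertex $w\in F$. For them $a=1$ and $s'=\ell_F(w)$.
\end{proof}

\begin{remark}
Taking $h\equiv1$ shows that at most $f_0(F)$ vertices have level at least $2$. Taking for $h$ the indicator function of $\{1\}$ shows that at most $f_0(F)$ vertices have level $1$. Thus $f_0(P)\le3f_0(F)$, and summing over $F$ recovers Casagrande's bound of $3n$ facets \cite{Casagrande}. Lemma~\ref{lem:flow} can be seen as a weighted refinement of the counting arguments in \cite{Casagrande,Oebro}.
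\end{remark}

\subsection{Choosing the weights}

We want $T(F,v)$ to pay for the factor that $F$ contributes in Lemma~\ref{lem:volume}. Let $C_1:=1.4$ and $C_2:=1.15$, and define two decreasing functions by
\[
h_1(1):=1.36,\qquad h_1(s):=\frac{C_1}{\sqrt{s+1}}\quad(s\ge2),\qquad h_2(s):=\frac{C_2}{\sqrt{s+1}}\quad(s\ge1).
\]

\begin{lemma}\label{lem:row}
Let $k\in\{1,2\}$ and $h=h_k$. Let $s\ge k$ be an integer, and define $m$ by \eqref{eq:m}. Suppose that $c\in\ZZ^n$ satisfies \eqref{eq:rowsum} and that all its entries are at least $-m$. Then
\begin{equation}\label{eq:row}
\tfrac12\log\bigl(1+|c|^2\bigr)\ \le\ (s-1)\,h(s)\;+\sum_{i:\,c_i>0}c_i\bigl(h(s)-h(s+kc_i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the sum of the positive entries of $c$. Let $a$ be the largest entry if $p>0$, and let $a:=1$ if $p=0$. The absolute values of the negative entries add up to $p+s-1$, so
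\begin{equation}\label{eq:norm}
1+|c|^2\ \le\ 1+m(s-1)+(m+a)p .
\end{equation}
Put
\[
\delta:=h(s)-h(s+k),\qquad \varepsilon_a:=a\bigl(h(s+k)-h(s+ka)\bigr).
\]
As $h$ is decreasing, the right hand side of \eqref{eq:row} is at least $(s-1)h(s)+\delta p+\varepsilon_a$.

\smallskip
\emph{The case $s=1$.} Here $k=m=1$, and \eqref{eq:norm} gives $1+|c|^2\le1+p+p^2\le3^p$. The claim follows from $\frac12\log3<0.55<\delta$.

\smallskip
From now on let $s\ge2$. For all $\beta,y>0$ we have
\begin{equation}\label{eq:tangent}
\tfrac12\log y\ \le\ \beta y-\tfrac12\log(2e\beta).
\end{equation}
Apply this with $\beta=\delta/(m+a)$ to the right hand side of \eqref{eq:norm}. We obtain $\frac12\log(1+|c|^2)\le\delta p+L(a)$, where
\[
L(a)\ :=\ \delta\,\frac{1+m(s-1)}{m+a}+\frac12\log\frac{m+a}{2e\delta}.
\]
So it suffices to prove
\begin{equation}\label{eq:goal}
L(a)\ \le\ (s-1)h(s)+\varepsilon_a\qquad\text{for all integers }a\ge1.
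\end{equation}

\smallskip
\emph{The case $s=2$.} Here $m=1$. Table~\ref{tab:two} verifies \eqref{eq:goal} for $a\le3$. For $a\ge3$ and both values of $k$,
\[
L(a+1)-L(a)\ \le\ \tfrac12\log\tfrac54\ <\ 0.12\ <\ h(2+k)-h(2+3k)\ \le\ \varepsilon_{a+1}-\varepsilon_a,
\]
so \eqref{eq:goal} follows by induction on $a$.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$(k,a)$ & $(1,1)$ & $(1,2)$ & $(1,3)$ & $(2,1)$ & $(2,2)$ & $(2,3)$\\
\midrule
upper bound for $L(a)$ & $0.73$ & $0.89$ & $1.02$ & $0.61$ & $0.76$ & $0.88$\\
lower bound for $h(2)+\varepsilon_a$ & $0.80$ & $0.95$ & $1.19$ & $0.66$ & $0.82$ & $1.05$\\
\bottomrule
\end{tabular}
\medskip
\caption{Inequality \eqref{eq:goal} at level $s=2$.}
\label{tab:two}
\end{table}

\emph{The case $s\ge3$.} Put $\delta':=h(s+k)-h(s+2k)$, so that $\varepsilon_a\ge(a-1)\delta'$. Applying \eqref{eq:tangent} with $y=m+a$ and $\beta=\delta'$ gives
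\[
L(a)-\varepsilon_a\ \le\ B\ :=\ \delta\,\frac{1+m(s-1)}{m+1}+\delta'(m+1)-\frac12\log(4e^2\delta\delta').
\]
The number $B$ does not depend on $a$, and it remains to show that $B\le(s-1)h(s)$. Table~\ref{tab:three} does this for $s\le k+3$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
$(k,s)$ & $(1,3)$ & $(1,4)$ & $(2,3)$ & $(2,4)$ & $(2,5)$\\
\midrule
$m$ & $2$ & $3$ & $1$ & $1$ & $2$\\
upper bound for $B$ & $1.36$ & $1.65$ & $1.10$ & $1.32$ & $1.59$\\
lower bound for $(s-1)h(s)$ & $1.40$ & $1.87$ & $1.15$ & $1.54$ & $1.87$\\
\bottomrule
\end{tabular}
\medskip
\caption{The levels $3\le s\le k+3$.}
\label{tab:three}
\end{table}

Let $s\ge k+4$, and write $C=C_k$. The function $-h'(x)=\frac C2(x+1)^{-3/2}$ is decreasing and convex. Since it is decreasing,
\[
\delta'\ \le\ \delta\ \le\ \frac{k\,h(s)}{2(s+1)}.
\]
Together with $m\le(s-1)/k$, this bounds the sum of the first two terms of $B$ by $\delta(s+m)\le\frac{k+1}2h(s)$. Since $-h'$ is convex, its integral over an interval is at least the length times its value at the midpoint. Therefore
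\[
\delta\delta'\ \ge\ \Bigl(\frac{kC}2\Bigr)^2\Bigl(s+1+\frac k2\Bigr)^{-3/2}\Bigl(s+1+\frac{3k}2\Bigr)^{-3/2}\ \ge\ \Bigl(\frac{kC}2\Bigr)^2(s+1+k)^{-3}.
\]
Hence $(s-1)h(s)-B$ is at least
\[
g(s)\ :=\ C\,\frac{s-\frac{k+3}2}{\sqrt{s+1}}-\frac32\log(s+1+k)+\log(ekC).
\]
For $k=1$ we have $g(5)>0.13$, and for $k=2$ we have $g(6)>0.05$. For real $s\ge k+4$ we have $C\sqrt{s+1}>3$, and so
\[
g'(s)\ \ge\ \frac{C}{2\sqrt{s+1}}-\frac{3}{2(s+1)}\ >\ 0 .
\]
Thus $g(s)>0$ for all $s\ge k+4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $k=2$ in case (1) and $k=1$ in case (2), so that all edges have length at least $k$. Define $T(F,v)$ with $h=h_k$. By Lemma~\ref{lem:entries}, each row satisfies the hypotheses of Lemma~\ref{lem:row}. Since $h$ is decreasing and $\ell_i\ge k$, the right hand side of \eqref{eq:row} is at most $T(F,v)$. For the same reason $h(\ell_F(w))\le h(k)$. So Lemma~\ref{lem:flow} gives, for every facet $F$,
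\[
\sum_{v\notin F}\tfrac12\log\bigl(1+|c(F,v)|^2\bigr)\ \le\ h(k)\,f_0(F).
\]
Each vertex lies on exactly $n$ facets, so $\sum_Ff_0(F)=nf_0(P)$. Summing over $F$ and averaging over the vertices, we find a vertex $v$ with
\[
\sum_{F\not\ni v}\tfrac12\log\bigl(1+|c(F,v)|^2\bigr)\ \le\ n\,h(k).
\]
Now Lemma~\ref{lem:volume} yields
\begin{equation}\label{eq:volK}
\vol(K)\ \ge\ 2^ne^{-n\,h_k(k)} .
\end{equation}
We have $e^{h_2(2)}<e^{0.664}<1.95$ and $e^{h_1(1)}=e^{1.36}<3.9$. Both parts of the theorem follow from Lemma~\ref{lem:count}.\hfill$\qed$

\subsection{Proof of Corollary~\ref{cor:width}}

By Theorem~\ref{main}(2) there is a nonzero $x\in\ZZ^n$ with $|\langle u_F,x\rangle|\le3$ for all $F$. The smooth Fano polytope $\conv(u_F)$ has width at most $6$ with respect to $x$.

Let $\lambda_1\le\cdots\le\lambda_n$ be the successive minima of $K$. They are positive integers, because the norm $\max_F|\langle u_F,x\rangle|$ is integral on $\ZZ^n$. Minkowski's second theorem and \eqref{eq:volK} give
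\[
\lambda_1\cdots\lambda_n\ \le\ 2^n/\vol(K)\ \le\ 3.9^n .
\]
More than $n/2$ of the factors are at least $\lambda_{\lceil n/2\rceil}$. Hence $\lambda_{\lceil n/2\rceil}\le3.9^2<16$.\hfill$\qed$

\subsection{Examples}

\begin{example}
Let $P$ be the smooth reflexive simplex. At each vertex there is a single row, namely $(-1,\ldots,-1)$ at level $n+1$. Lemmas~\ref{lem:volume} and~\ref{lem:count} give $|\calE(P)|\ge2^n/\sqrt{n+1}$. For comparison, every smooth reflexive polytope satisfies $|\calE(P)|\le3^n$.
\end{example}

\begin{example}\label{ex:hexagon}
Let $H=\{(x,y):|x|,|y|,|x+y|\le1\}$ be the smooth reflexive hexagon. All its edges are unit edges. At each vertex the rows are $(-1,1)$, $(1,-1)$, $(-1,0)$ and $(0,-1)$. For $P=H^j$, Lemma~\ref{lem:volume} therefore gives only $\vol(K)\ge(2/3)^j$, although $\vol(K)=3^j$. So no other choice of weights can extend our proof of Theorem~\ref{main}(1) to all $P$. Proposition~\ref{main-prop} gives no information here either, since $f_0(P)=6^j>2^n$.
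\end{example}

\section{Polytopes with few vertices}
\label{sec:mahler}

\subsection{Preliminaries}

We use three further results.
\begin{enumerate}[(P1)]
\item (Rogers and Shephard \cite{RS}) If a convex body $Q\subset\RR^n$ contains the origin, then $\vol(\conv(Q\cup-Q))\le2^n\vol(Q)$.
\item (Symmetric Mahler inequality \cite{Mahler}) An origin-symmetric convex body $K\subset\RR^n$ and its polar $K^\circ$ satisfy $\vol(K)\vol(K^\circ)\ge4^n/n!$.
\item (Upper Bound Theorem, McMullen \cite{McMullen}) A simple $n$-polytope with $n+r$ facets has at most $\binom{r+\lfloor n/2\rfloor}{r}+\binom{r+\lceil n/2\rceil-1}{r}$ vertices.
\end{enumerate}

\subsection{Proof of Proposition~\ref{main-prop}}

Let $Q=\conv(u_F)$ be the smooth Fano polytope of $P$. Coning its facets to the origin divides $Q$ into $f_0(P)$ unimodular simplices, so $\vol(Q)=f_0(P)/n!$. The polar of $K$ is $\conv(Q\cup-Q)$. By (P1) and (P2),
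\[
\vol(K)\ \ge\ \frac{4^n}{n!\cdot2^n\vol(Q)}\ =\ \frac{2^n}{f_0(P)} .
\]
Lemma~\ref{lem:count} with $t=1$ gives the first claim.

Suppose that $P$ has $n+r$ facets with $1\le r\le n/2$. Then $r+\lfloor n/2\rfloor\le n$ and $r+\lceil n/2\rceil-1\le n-1$. Since $\binom Nr\le2^{N-1}$ for $N\ge1$, (P3) gives $f_0(P)\le2^{n-1}+2^{n-2}<2^n$. Hence $|\calE(P)|>1$.\hfill$\qed$

\begin{remark}
Kuperberg \cite{Kuperberg} proved (P2) with $\pi^n$ in place of $4^n$. With his inequality the same argument gives $|\calE(P)|\ge(\pi/2)^n/f_0(P)$, independently of \cite{Mahler}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:toric}}

Let $P$ be the anticanonical polytope of $X$. The Picard number of $X$ is $r$, and the edge lengths of $P$ are the anticanonical degrees of the torus-invariant curves. The character $x\in\ZZ^n$ has divisor $\sum_F\langle u_F,x\rangle D_F$, where $D_F$ is the invariant prime divisor of $F$. So the first claim is Theorem~\ref{main}(2). Under either of the two hypotheses, Theorem~\ref{main}(1) or Proposition~\ref{main-prop} provides a nonzero $x\in\calE(P)$. The zero divisor and the pole divisor of this character are distinct, reduced and linearly equivalent.\hfill$\qed$

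\end{document}
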